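\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\dH}{\dot H}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Global small solutions of the 2-D MHD system]{A short proof of the Lin--Xu--Zhang theorem on global small solutions of the 2-D incompressible MHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lin, Xu and Zhang on the viscous, non-resistive MHD system in the plane near a constant magnetic field. All of its conclusions are recovered, including the $L^1(\R^+;Lip)$ bound on the velocity and the $L^2$ in time bound on the whole magnetic perturbation. In Lagrangian coordinates, we take the time norm of each Fourier mode first and the Sobolev norm afterwards. The linear estimate then reduces to a fact about the damped harmonic oscillator, and every nonlinear term is controlled by one isotropic product law. No Littlewood--Paley theory and no time weights are needed.
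\end{abstract}

\maketitle

\noindent{\sl Keywords:} Non-resistive MHD system, Lagrangian coordinates, maximal regularity.

\noindent{\sl AMS Subject Classification:} 35Q35, 76W05, 76D03.

\section{Introduction}

The subject of this paper is the Cauchy problem for the 2-D incompressible magnetohydrodynamic system with viscosity and without resistivity:
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\p_t\phi+u\cdot\na\phi=0,\qquad (t,x)\in\R^+\times\R^2,\\
&\p_tu+u\cdot\na u-\Delta u+\na p=-\dive(\na\phi\otimes\na\phi),\\
&\dive u=0,\qquad (\phi,u)|_{t=0}=(\phi_0,u_0).
\end{aligned}\right.
\end{equation}
The unknowns are the magnetic potential $\phi$, the velocity $u=(u^1,u^2)$ and the pressure $p$. The data will be close to the steady state $(x_2,0)$.

When the magnetic field is also diffused, smooth solutions in the plane are global \cite{ST}. For \eqref{mhd}, global existence near $(x_2,0)$ was first proved by Lin, Xu and Zhang \cite{LXZ}, under an admissibility condition on the data. Their proof combines Lagrangian coordinates, anisotropic Littlewood--Paley theory and a delicate energy method. It was carried over to three dimensions in \cite{XZ,AZ}. Hu and Lin \cite{HL} gave an Eulerian argument in anisotropic hybrid Besov spaces. Cai, Han and Zhao \cite{CHZ} reproved the result of \cite{XZ} by energy estimates with time weights.

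Ren, Wu, Xiang and Zhang \cite{RWXZ} removed the admissibility condition in the plane. T.~Zhang \cite{Z} found an elementary proof of global existence, and Ding, Pan and Zhu \cite{DPZ} reached data that are small in $H^2$ only. The last two works bypass the estimate $\na u\in L^1(\R^+;L^\infty)$ by substituting the equations repeatedly into the worst cubic terms. Their theorems assume less than that of \cite{LXZ}, but they contain neither this estimate nor the square integrability in time of the whole magnetic perturbation. Our aim is a short proof of the complete statement of \cite{LXZ}.

Write $\phi=x_2+\psi$, and set
\[
b=(\p_2\psi,-\p_1\psi),\qquad B=e_1+b,\qquad \Pi=p+2b^1+|b|^2,
\]
where $e_1=(1,0)$. Since $\na\phi\otimes\na\phi+B\otimes B=|B|^2I$, the system \eqref{mhd} becomes
\begin{equation}\label{ub}
\left\{\begin{aligned}
&\p_tu+u\cdot\na u-\Delta u+\na\Pi=B\cdot\na b,\\
&\p_tb+u\cdot\na b=B\cdot\na u,\\
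&\dive u=\dive b=0.
\end{aligned}\right.
\end{equation}
Conversely, a solution of \eqref{ub} gives a solution of \eqref{mhd} through
\begin{equation}\label{psi}
\psi(t)=\psi_0+\int_0^t(u^1B^2-u^2B^1)\,dt'.
\end{equation}

The hypothesis on the data uses the following notion from \cite{LXZ}.

\begin{defi}
Let $\Phi_\tau$ be the flow of a Lipschitz vector field $B_0$. A function $g$ and the field $B_0$ are admissible on a set $D\subset\R^2$ if $\int_\R g(\Phi_\tau(x))\,d\tau=0$ for every $x\in D$.
\end{defi}

The result we prove is the following.

\begin{thm}\label{main}
Let $s_1>1$, $s_2\in(-1,0)$ and $K>0$. There are constants $c_0,C>0$, depending only on $s_1,s_2,K$, with the following property. Let $s\ge s_1+2$, and let $\na\psi_0,u_0\in H^s\cap\dH^{s_2}$ satisfy $\dive u_0=0$, $\|\na\psi_0\|_{\dH^{s_1+2}}\le1$ and
\begin{equation}\label{small}
\cD:=\|\na\psi_0\|_{\dH^{s_1+1}\cap\dH^{s_2}}+\|\p_2\psi_0\|_{H^{s_1+2}}+\|u_0\|_{\dH^{s_1+1}\cap\dH^{s_2}}\le c_0 .
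\end{equation}
Suppose that $\p_2\psi_0$ is supported in $[-K,K]\times\R$, and that $\p_2\psi_0$ and $B_0=(1+\p_2\psi_0,-\p_1\psi_0)$ are admissible on $\{0\}\times\R$. Then \eqref{mhd} with $\phi_0=x_2+\psi_0$ has a unique global solution $(x_2+\psi,u,p)$, up to a constant in $p$, such that
\begin{equation}\label{reg}
\begin{gathered}
\na\psi,\,u\in C([0,\infty);H^s\cap\dH^{s_2}),\qquad \na u\in L^2_{loc}([0,\infty);H^s),\\
\na p\in C([0,\infty);H^{s-1}).
\end{gathered}
\end{equation}
This solution satisfies
\begin{equation}\label{est}
\begin{aligned}
&\|(u,\na\psi)\|_{L^\infty(\R^+;\dH^{s_1+1}\cap\dH^{s_2})}+\|u\|_{L^2(\R^+;\dH^{s_1+2}\cap\dH^{s_2+1})}\\
&\quad+\|\na\psi\|_{L^2(\R^+;\dH^{s_1+1}\cap\dH^{s_2+1})}+\|\na u\|_{L^1(\R^+;L^\infty)}\\
&\quad+\|\na p\|_{L^2(\R^+;\dH^{s_1}\cap\dH^{s_2})}\le C\cD .
\end{aligned}
\end{equation}
\end{thm}

\begin{rmk}
For $s_2\in(-1,-\frac12)$ this is Theorem 1.1 of \cite{LXZ}, where the constants also depend on $K$, through Lemma 6.1 of that paper. The wider range of $s_2$ comes at no cost. The proof also shows that $(u,\na\psi)\in L^\infty(\R^+;H^s)$ and $\na u\in L^2(\R^+;H^s)$.
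\end{rmk}

\begin{rmk}
The Lagrangian formulation and the choice of initial labels come from \cite{LXZ}, and we rederive them. What we change is the analysis of the resulting equation. It rests on Lemmas \ref{ode} and \ref{prod}, and it involves no Lagrangian energy estimate for the nonlinear problem and no cancellation between nonlinear terms.

Placing the time norm inside the frequency sum is an idea of Chemin and Lerner \cite{CL}. Doing so at each single frequency is known from \cite{DLSS}, and related Fourier norms occur in \cite{LL,Z}. Closing a Lagrangian problem by $L^1$ maximal regularity follows Danchin and Mucha \cite{DM}. Our form of the pressure equation is essentially that of \cite{CHZ}.
\end{rmk}

Besides textbook facts on Sobolev spaces, we quote three classical results, each stated where it is needed: local existence, the Sobolev estimate for transport equations, and the Kato--Ponce inequality.

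\medskip
\noindent{\bf Notations.} We write $a\lesssim b$ for $a\le Cb$, and $L^r_T(E)$ for $L^r(0,T;E)$. We set $\Lambda=(-\Delta)^{1/2}$ and $\Q=\na\Delta^{-1}\dive$. The Jacobian matrix of a map $X$ is $\na X=(\p_jX^i)_{ij}$, and $\adj$ denotes the adjugate, which is linear on $2\times2$ matrices. With $w(\xi)=|\xi|^{s_2}+|\xi|^{s_1}$, we use the two spaces
\[
\begin{aligned}
\cH&=\dH^{s_2}\cap\dH^{s_1},&\|g\|_{\cH}&=\|w\hat g\|_{L^2},\\
\cV&=\dH^{s_2+1}\cap\dH^{s_1+1},&\|g\|_{\cV}&=\|\na g\|_{\cH}.
\end{aligned}
\]
Their elements are understood to have locally integrable Fourier transforms. Note that $\cH=\dH^{s_2}\cap H^{s_1}$ and $H^{s_1+1}\subset\cV\subset\dH^{s_1}$. Both $1/w$ and $1/(|\xi|w)$ belong to $L^2(\R^2)$, so
\begin{equation}\label{wiener}
\|g\|_{L^\infty}\lesssim\|\hat g\|_{L^1}\lesssim\|g\|_E\qquad\text{for } E=\cH,\cV .
\end{equation}
A function lies in $\cV$ exactly when it tends to zero at infinity and its gradient lies in $\cH$. We add a constant to $\psi_0$ so that $\psi_0\in\cV$.

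\section{Lagrangian formulation of the system \eqref{mhd}}\label{s2}

We start from two classical facts.

\smallskip
\noindent{\it Local existence.} For $s>2$ and divergence-free $u_0,b_0\in H^s$, the system \eqref{ub} has a unique maximal solution with
\[
u,b\in C([0,T^*);H^s),\qquad \na u\in L^2_{loc}([0,T^*);H^s).
\]
If $T^*<\infty$, then $\|(u,b)(t)\|_{H^s}$ is unbounded on $[0,T^*)$. With $b$ in place of $B$, this is \cite[Theorem 1.1 and \S3]{FMRR}. The proof there, by Fourier truncation and energy estimates, applies equally to \eqref{ub}. Indeed the two extra terms $\p_1b$ and $\p_1u$ commute with the truncations, and they cancel each other in the energy identities for solutions and for their differences. Taking the divergence of the first equation gives
\begin{equation}\label{Pi}
\na\Pi=\Q(b\cdot\na b-u\cdot\na u)=\Q\dive(b\otimes b-u\otimes u).
\end{equation}

\noindent{\it Transport estimate} \cite[Theorems 3.14 and 3.19]{BCD}. Let $m>2$, and let $v$ be a bounded vector field with $\na v\in L^1_T(H^{m-1})$. If $h_0\in H^m$ and $g\in L^1_T(H^m)$, then the solution of $\p_th+v\cdot\na h=g$, $h(0)=h_0$, lies in $C([0,T];H^m)$, and
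\begin{equation}\label{transport}
\|h\|_{L^\infty_T(H^m)}\lesssim\exp\bigl(C\|\na v\|_{L^1_T(H^{m-1})}\bigr)\bigl(\|h_0\|_{H^m}+\|g\|_{L^1_T(H^m)}\bigr).
\end{equation}

The support and admissibility assumptions enter only through the next lemma, which is proved in Appendix \ref{appB}.

\begin{lem}\label{theta}
Under the assumptions of Theorem \ref{main}, there is $\theta_0\in H^{s_1+2}$ such that $B_0\cdot\na\theta_0=\p_2\psi_0$ and $\|\theta_0\|_{H^{s_1+2}}\le C\|\p_2\psi_0\|_{H^{s_1+2}}$.
\end{lem}

Let $(u,b)$ be the local solution, and fix $T<T^*$. Since $s>3$, the computations below hold pointwise. Let $\theta\in C([0,T];H^{s_1+2})$ solve $\p_t\theta+u\cdot\na\theta=u^1$ with $\theta(0)=\theta_0$, and set
\[
\eta=(\theta,-\psi),\qquad Z(t,x)=x-\eta(t,x)=(x_1-\theta,\phi).
\]
By \eqref{psi}, \eqref{small} and Lemma \ref{theta},
\begin{equation}\label{eta}
\eta,\na\eta\in L^\infty_T(\cV),\qquad \|\na\eta(0)\|_{\cV}\le C\cD .
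\end{equation}
For small $c_0$ we therefore have $\|\na\eta(0)\|_{L^\infty}\le\frac12$, so $Z(0)$ is a diffeomorphism of $\R^2$. Since $Z^2=\phi$, we have
\[
B\cdot\na Z^1=\det\na Z,\qquad B\cdot\na Z^2=0 .
\]
Lemma \ref{theta} thus gives $\det\na Z(0)=1$. Moreover $\p_tZ+u\cdot\na Z=0$, and the flow of $u$ preserves area. Hence each $Z(t)$ is a diffeomorphism with $\det\na Z=1$, and $(\na Z)B=e_1$.

Write the inverse of $Z(t)$ as $X(t,y)=y+Y(t,y)$. Then $X_t=u\circ X$ and $\p_1X=B\circ X$, and so
\begin{equation}\label{dict}
\begin{gathered}
Y=\eta\circ X,\qquad \na Y=-(\adj\na\eta)\circ X,\\
Y_t=u\circ X,\qquad \p_1Y=b\circ X .
\end{gathered}
\end{equation}
Let $A=(\na X)^{-1}=I+\adj\na Y$ and $\na_Y=A^T\na$. The columns of $A$ are divergence free. Thus, for a function $g$ and a vector field $G$,
\[
(\na g)\circ X=\na_Y(g\circ X),\qquad (\dive G)\circ X=\dive\bigl(A\,(G\circ X)\bigr).
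\]
Also $(B\cdot\na g)\circ X=\p_1(g\circ X)$. With $q=\Pi\circ X$, the first equation of \eqref{ub} becomes
\begin{equation}\label{lag}
Y_{tt}-\Delta Y_t-\p_1^2Y=f:=\dive\bigl((AA^T-I)\na Y_t\bigr)-A^T\na q ,
\end{equation}
where $\dive(AA^T\na\,\cdot\,)$ acts on each component. The equation $\Delta\Pi=\dive(b\cdot\na b-u\cdot\na u)$ becomes
\begin{equation}\label{lagq}
\dive(AA^T\na q)=\dive(AR),\qquad R:=(\p_1Y\cdot\na_Y)\p_1Y-(Y_t\cdot\na_Y)Y_t .
\end{equation}

The core of the paper is the following a priori estimate.

\begin{thm}\label{T}
There are $\e_0,C>0$, depending only on $s_1,s_2$, with the following property. Let $(Y,q)$ solve \eqref{lag}--\eqref{lagq} on $[0,T]$, with $A=I+\adj\na Y$ and
\begin{equation}\label{finite}
Y,\ Y_t,\ \na Y,\ \na Y_t\in L^\infty_T(\cV),\qquad \na q\in L^\infty_T(\cH).
\end{equation}
Suppose that, for some $\e\in(0,\e_0]$,
\begin{equation}\label{data}
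\|(Y_t,\p_1Y)(0)\|_{\cH}+\|\na Y(0)\|_{\cV}\le\e .
\end{equation}
Then
\begin{equation}\label{lagest}
\|(Y_t,\p_1Y)\|_{L^\infty_T(\cH)\cap L^2_T(\cV)}+\|\na Y\|_{L^\infty_T(\cV)}+\|\na Y_t\|_{L^1_T(L^\infty)}\le C\e .
\end{equation}
\end{thm}

\noindent{\bf Scheme of the proofs.} Section \ref{s3} contains a bound for a single Fourier mode of \eqref{lag} and a product law. In Section \ref{s4} they give, for a suitable norm $N$ of $Y$, the inequalities $N\lesssim\e+\|f\|$ and $\|f\|\lesssim N^2$, and Theorem \ref{T} follows. In Section \ref{s5} we return to the Eulerian variables, where the usual energy estimate supplies the highest derivatives. The appendices contain two short lemmas on the change of variables.

\section{Preliminary}\label{s3}

\subsection{Analysis of the linearized system}

Each Fourier mode of \eqref{lag} is a forced oscillator with damping $\mu=|\xi|^2$ and frequency $\kappa=|\xi_1|$. When $\kappa\ll\mu$ it relaxes at the slow rate $\kappa^2/\mu$. However, this rate plays no role in the quantity we need: $\|z'\|_{L^1}$ is the total variation of $z$, and an overdamped oscillator turns around at most once.

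\begin{lem}\label{ode}
Let $\mu>0$, $\kappa\ge0$, and let $z''+\mu z'+\kappa^2z=g$ on $(0,T)$. Then, with an absolute constant and with all norms taken on $(0,T)$,
\[
\begin{aligned}
\|(z',\kappa z,\mu z)\|_{L^\infty}&+\mu^{1/2}\|(z',\kappa z)\|_{L^2}+\mu\|z'\|_{L^1}\\
&\lesssim|z'(0)|+(\kappa+\mu)|z(0)|+\|g\|_{L^1}.
\end{aligned}
\]
\end{lem}

\begin{proof}
By Duhamel's formula and Minkowski's inequality, we may assume that $g=0$ and $T=\infty$. We may also assume that $z$ is real. The function
\[
e=(z')^2+(z'+\mu z)^2+2\kappa^2z^2
\]
is comparable to $(z')^2+(\kappa+\mu)^2z^2$, and it satisfies
\[
e'=-2\mu\bigl((z')^2+\kappa^2z^2\bigr).
\]
This gives the $L^\infty$ and $L^2$ bounds. For the $L^1$ bound there are two cases.

If $\mu<2\kappa$, then $e\le10((z')^2+\kappa^2z^2)$, so $e'\le-\mu e/5$. Hence $|z'(t)|\le e(0)^{1/2}\exp(-\mu t/10)$ and $\mu\|z'\|_{L^1}\le10\,e(0)^{1/2}$.

If $\mu\ge2\kappa$, the characteristic roots are real. Then $z'$ has the form $c_1\exp(\lambda_1t)+c_2\exp(\lambda_2t)$ or $(c_1+c_2t)\exp(\lambda_1t)$, and it changes sign at most once. Hence $\mu\|z'\|_{L^1}\le4\mu\|z\|_{L^\infty}\lesssim e(0)^{1/2}$.
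\end{proof}

The functional $e$ is a one-mode version of those in \cite{Da} and \cite[\S4]{LXZ}. The latter paper also separates the same two regimes.

\subsection{Functional framework}

Lemma \ref{ode} bounds time norms at a fixed frequency. We therefore measure functions in that order.

\begin{defi}
For $g=g(t,y)$ and $1\le r\le\infty$, define $g_r^*=g_r^*(y)$ by
\[
\widehat{g_r^*}(\xi)=\|\hat g(\cdot,\xi)\|_{L^r(0,T)} .
\]
For $E=\cH$ or $\cV$, set $\|g\|_{\cL^r_T(E)}=\|g^*_r\|_E$.
\end{defi}

Minkowski's inequality and Fubini's theorem give
\begin{equation}\label{mink}
\begin{gathered}
\|g\|_{L^\infty_T(E)}\le\|g\|_{\cL^\infty_T(E)},\qquad \|g\|_{L^2_T(E)}=\|g\|_{\cL^2_T(E)},\\
\|g\|_{\cL^1_T(E)}\le\|g\|_{L^1_T(E)} .
\end{gathered}
\end{equation}
Although $\cL^1_T(E)$ is weaker than $L^1_T(E)$, it still controls the norm we are after. Indeed, by Fubini's theorem and \eqref{wiener},
\begin{equation}\label{lip}
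\|g\|_{L^1_T(L^\infty)}\lesssim\int_0^T\!\!\int_{\R^2}|\hat g|\,d\xi\,dt=\|\widehat{g_1^*}\|_{L^1}\lesssim\|g\|_{\cL^1_T(E)} .
\end{equation}
Bounded Fourier multipliers, such as $\Q$, act boundedly on every $\cL^r_T(E)$.

\begin{lem}\label{prod}
For $E=H^{s_1}$, $\cH$ or $\cV$, we have
\begin{equation}\label{p0}
\|ag\|_E\lesssim\|a\|_{\cV}\|g\|_E .
\end{equation}
For $E=\cH$ or $\cV$ and $\frac1r=\frac1{r_1}+\frac1{r_2}$, we have, uniformly in $T$,
\begin{equation}\label{p1}
\|ag\|_{\cL^r_T(E)}\lesssim\|a\|_{\cL^{r_1}_T(\cV)}\|g\|_{\cL^{r_2}_T(E)} .
\end{equation}
\end{lem}

\begin{proof}
The inequality $|\xi|^{s_1}\lesssim|\xi-\zeta|^{s_1}+|\zeta|^{s_1}$ and Young's inequality give
\[
\|ag\|_{H^{s_1}}\lesssim\|\hat a\|_{L^1}\|g\|_{H^{s_1}}+\|a\|_{\dH^{s_1}}\|\hat g\|_{L^1}\lesssim\|a\|_{\cV}\|g\|_{H^{s_1}} .
\]
With $\alpha=-s_2\in(0,1)$, the Sobolev and H\"older inequalities give
\[
\|ag\|_{\dH^{s_2}}\lesssim\|ag\|_{L^{2/(1+\alpha)}}\le\|a\|_{L^{2/\alpha}}\|g\|_{L^2}\lesssim\|a\|_{\dH^{s_2+1}}\|g\|_{L^2}.
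\]
This proves \eqref{p0} for $H^{s_1}$ and $\cH$. The case of $\cV$ follows from that of $\cH$, because $\na(ag)=a\na g+g\na a$.

The transform $\widehat{ag}$ is a convolution in $\xi$. Minkowski's inequality and H\"older's inequality in time therefore give
\[
0\le\widehat{(ag)^*_r}\le\widehat{a^*_{r_1}\,g^*_{r_2}}\qquad\text{pointwise in }\xi .
\]
So \eqref{p1} follows from \eqref{p0} applied to $a^*_{r_1}$ and $g^*_{r_2}$.
\end{proof}

\section{$L^1_T(Lip)$ estimate of $Y_t$}\label{s4}

Let $(Y,q)$ be as in Theorem \ref{T}. By \eqref{finite} and \eqref{p0}, $f$ belongs to $L^\infty_T(\cH)$. For $0<t\le T$, set $F(t)=\|f\|_{\cL^1_t(\cH)}$ and
\[
N(t)=\|(Y_t,\p_1Y)\|_{\cL^\infty_t(\cH)\cap\cL^2_t(\cV)}+\|\na Y\|_{\cL^\infty_t(\cV)}+\|\na Y_t\|_{\cL^1_t(\cV)} .
\]
The constants in this section depend only on $s_1$ and $s_2$.

\subsection{The linear estimate}

\begin{prop}\label{lin}
We have $N(t)\le C_1(\e+F(t))$.
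\end{prop}

\begin{proof}
By \eqref{finite} and \eqref{lag}, $Y_{tt}\in L^\infty_T(\cH)$. Thus, for almost every $\xi$, the function $z=\hat Y(\cdot,\xi)$ lies in $W^{2,1}(0,T)$ and solves
\[
z''+|\xi|^2z'+\xi_1^2z=\hat f(\cdot,\xi).
\]
Apply Lemma \ref{ode} on $(0,t)$, multiply by $w(\xi)$, take the $L^2$ norm in $\xi$, and use \eqref{data}.
\end{proof}

\subsection{The estimate of $f$}

\begin{prop}\label{nonlin}
There is $\delta\in(0,1]$ such that $N(t)\le\delta$ implies $F(t)\le C_2N(t)^2$.
\end{prop}

\begin{proof}
Write $N=N(t)$. The entries of $A-I$ are, up to sign, those of $\na Y$. By \eqref{p1} and $N\le1$, multiplication by $A$ or $A^T$ is bounded on each $\cL^r_t(E)$, and $\|AA^T-I\|_{\cL^\infty_t(\cV)}\lesssim N$. Using \eqref{p1} again, we get
\begin{align*}
\bigl\|\dive\bigl((AA^T-I)\na Y_t\bigr)\bigr\|_{\cL^1_t(\cH)}&\lesssim\|AA^T-I\|_{\cL^\infty_t(\cV)}\|\na Y_t\|_{\cL^1_t(\cV)}\lesssim N^2,\\
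\|AR\|_{\cL^1_t(\cH)}&\lesssim\|(Y_t,\p_1Y)\|_{\cL^2_t(\cV)}\|\na(Y_t,\p_1Y)\|_{\cL^2_t(\cH)}\lesssim N^2 .
\end{align*}
Equation \eqref{lagq} says that $\na q=\Q\bigl((I-AA^T)\na q+AR\bigr)$. Hence
\[
\|\na q\|_{\cL^1_t(\cH)}\lesssim N\|\na q\|_{\cL^1_t(\cH)}+N^2 .
\]
The left-hand side is finite by \eqref{finite} and \eqref{mink}. For small $\delta$ we can therefore absorb the first term on the right. This gives $\|A^T\na q\|_{\cL^1_t(\cH)}\lesssim N^2$, and both terms of $f$ are estimated.
\end{proof}

\subsection{The proof of Theorem \ref{T}}

For $t<t'$ we have $0\le F(t')-F(t)\le\int_t^{t'}\|f\|_{\cH}\,d\tau$. So $F$ is continuous, and $F(0+)=0$. Choose $\e_0$ such that $2C_1\e_0\le\delta$ and $8C_1^2C_2\e_0\le1$. Whenever $F(t)\le\e$, Propositions \ref{lin} and \ref{nonlin} give
\[
N(t)\le2C_1\e\le\delta,\qquad F(t)\le4C_1^2C_2\e^2\le\e/2 .
\]
By continuity, $F\le\e/2$ on all of $(0,T]$, and so $N(T)\le2C_1\e$. Now \eqref{lagest} follows from \eqref{mink} and \eqref{lip}. \qed

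\section{The proof of Theorem \ref{main}}\label{s5}

We keep the setting of Section \ref{s2}, with $T<T^*$ arbitrary. Lemma \ref{comp} of Appendix \ref{appA} allows us to pass between the two sets of coordinates in $\cH$ and in $\cV$.

\medskip
\noindent{\bf Step 1. The dissipative estimates.} We have $u,b,\na u\in L^\infty_T(H^{s_1+1})\subset L^\infty_T(\cV)$. Hence $\na\Pi\in L^\infty_T(\cH)$, by \eqref{Pi} and \eqref{p0}. By \eqref{eta}, Lemma \ref{comp} applies to $Z(t)$ uniformly on $[0,T]$. Together with \eqref{p0}, \eqref{dict} and the formulas
\[
\na Y_t=(\na u\circ X)(I+\na Y),\qquad \na q=(I+\na Y)^T(\na\Pi\circ X),
\]
it gives \eqref{finite}. At $t=0$ it gives
\[
\|(Y_t,\p_1Y)(0)\|_{\cH}+\|\na Y(0)\|_{\cV}\lesssim\|(u_0,b_0)\|_{\cH}+\|\na\eta(0)\|_{\cV}\lesssim\cD .
\]
For small $c_0$, Theorem \ref{T} therefore bounds the left-hand side of \eqref{lagest} by $C\cD$. In particular we may assume that $\|\na Y\|_{L^\infty_T(\cV)}\le1$.

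Now apply Lemma \ref{comp} to $X(t)$. Since $u=Y_t\circ Z$, $b=\p_1Y\circ Z$ and $\na u=(\na Y_t\,A)\circ Z$, we obtain
\begin{equation}\label{low}
\|(u,b)\|_{L^\infty_T(\cH)\cap L^2_T(\cV)}+\|\na u\|_{L^1_T(L^\infty)}\le C\cD ,
\end{equation}
with $C$ independent of $T$. By \eqref{wiener}, $\|\na b\|_{L^\infty}\lesssim\|b\|_{\cV}$. Hence, for small $c_0$,
\begin{equation}\label{coef}
\int_0^{T^*}\bigl(\|\na u\|_{L^\infty}+\|\na b\|_{L^\infty}^2\bigr)\,dt\le1 .
\end{equation}

\noindent{\bf Step 2. The highest derivatives.} For $\sigma>2$ and $a,g\in H^\sigma$, the Kato--Ponce inequality reads
\begin{equation}\label{KP}
\|[\Lambda^\sigma,a\cdot\na]g\|_{L^2}\lesssim\|\na a\|_{L^\infty}\|g\|_{\dH^\sigma}+\|a\|_{\dH^\sigma}\|\na g\|_{L^\infty} .
\end{equation}
It is proved in \cite{KP} with $(1-\Delta)^{1/2}$ in place of $\Lambda$ and with inhomogeneous norms. The form \eqref{KP} follows on replacing $a,g$ by $a(\lambda\,\cdot),g(\lambda\,\cdot)$ and letting $\lambda\to\infty$.

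For $2<\sigma\le s$, set
\[
E_\sigma=\|(u,b)\|_{L^2}^2+\|(u,b)\|_{\dH^\sigma}^2,\qquad D_\sigma=\|\na u\|_{L^2}^2+\|\na u\|_{\dH^\sigma}^2 .
\]
Add the $L^2$ and $\dH^\sigma$ energy identities for \eqref{ub}. (When $\sigma>s-1$, the latter is justified by the usual mollification, $u$ being Lipschitz.) Because $u$ and $B$ are divergence free, only four commutators remain:
\[
\begin{aligned}
\tfrac12E_\sigma'+D_\sigma&=\int\bigl([\Lambda^\sigma,b\cdot\na]b-[\Lambda^\sigma,u\cdot\na]u\bigr)\cdot\Lambda^\sigma u\,dx\\
&\quad+\int\bigl([\Lambda^\sigma,b\cdot\na]u-[\Lambda^\sigma,u\cdot\na]b\bigr)\cdot\Lambda^\sigma b\,dx\\
&\lesssim\|\na u\|_{L^\infty}E_\sigma+\|\na b\|_{L^\infty}\|u\|_{\dH^\sigma}\|b\|_{\dH^\sigma}.
\end{aligned}
\]
Since $\|u\|_{\dH^\sigma}^2\le D_\sigma$, Young's inequality gives
\[
E_\sigma'+D_\sigma\lesssim\bigl(\|\na u\|_{L^\infty}+\|\na b\|_{L^\infty}^2\bigr)E_\sigma .
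\]
Gronwall's lemma and \eqref{coef} then yield
\begin{equation}\label{high}
\sup_{t<T^*}E_\sigma(t)+\int_0^{T^*}D_\sigma\,dt\le C_\sigma E_\sigma(0).
\end{equation}
Taking $\sigma=s$ shows that $T^*=\infty$. Taking $\sigma=s_1+1$, for which $E_\sigma(0)\lesssim\cD^2$, and using \eqref{low}, we obtain all of \eqref{est} except the bound on the pressure.

\medskip
\noindent{\bf Step 3. The pressure and the continuity in time.} By \eqref{Pi},
\[
\na p=\Q\dive(b\otimes b-u\otimes u)-\na(2b^1+|b|^2).
\]
Since $H^s$ is an algebra, $\na p\in C([0,\infty);H^{s-1})$. By \eqref{p0},
\[
\|\na p\|_{L^2(\R^+;\cH)}\lesssim\bigl(1+\|(u,b)\|_{L^\infty(\R^+;\cV)}\bigr)\|(u,b)\|_{L^2(\R^+;\cV)}\lesssim\cD ,
\]
where we used \eqref{low}, and \eqref{high} with $\sigma=s_1+1$. This completes \eqref{est}.

Finally, \eqref{ub} and \eqref{Pi} express $\p_tu$ and $\p_tb$ as sums of first derivatives of functions in $C([0,\infty);H^1)$. As $H^1\subset\dH^{s_2+1}$, both belong to $C([0,\infty);\dH^{s_2})$. Since $u_0,b_0\in\dH^{s_2}$, this completes \eqref{reg}. Uniqueness is part of the local theory. Theorem \ref{main} is proved. \qed

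\appendix

\section{Composition with an area preserving map}\label{appA}

The following estimate is standard. Variants appear in \cite[Appendix A]{LXZ}.

\begin{lem}\label{comp}
Let $\Phi$ be a $C^1$ diffeomorphism of $\R^2$ with $\det\na\Phi=1$ and $\|\na\Phi-I\|_{\cV}\le M$. Then, for $E=\cH$ or $\cV$,
\[
\|g\circ\Phi\|_E+\|g\circ\Phi^{-1}\|_E\le C(M)\|g\|_E .
\]
\end{lem}

\begin{proof}
We have $(\na\Phi)^{-1}=\adj\na\Phi$, so $\Phi$ is bi-Lipschitz by \eqref{wiener}. The two composition operators are isometries of $L^2$ and are adjoint to each other. For $0<\sigma<1$ they are bounded on $\dH^\sigma$, because
\[
\|g\|_{\dH^\sigma}^2=c_\sigma\iint\frac{|g(x)-g(y)|^2}{|x-y|^{2+2\sigma}}\,dx\,dy .
\]
By duality they are bounded on $\dH^{s_2}$.

By \eqref{wiener} and \eqref{p0}, multiplication by an entry of $\na\Phi$ is bounded on $L^2$ and on $H^{s_1}$. By interpolation it is bounded on $H^\sigma$ for $0\le\sigma\le s_1$. The identities
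\[
\na(g\circ\Phi)=(\na\Phi)^T(\na g\circ\Phi),\qquad \na(g\circ\Phi^{-1})=\bigl((\adj\na\Phi)^T\na g\bigr)\circ\Phi^{-1}
\]
then show, for such $\sigma$, that boundedness of the composition operators on $H^\sigma$ implies their boundedness on $H^{\sigma+1}$. Starting from the fractional part of $s_1$, we reach $H^{s_1}$. This proves the lemma for $\cH=\dH^{s_2}\cap H^{s_1}$. The case of $\cV$ follows from the same two identities and \eqref{p0} with $E=\cH$.
\end{proof}

\section{The proof of Lemma \ref{theta}}\label{appB}

As in \cite[Appendix C]{LXZ}, we integrate along the magnetic lines. Put $g=\p_2\psi_0$ and $m=s_1+2$. For small $c_0$, the assumptions give $B_0^1\ge\frac12$ and $\|\na B_0\|_{H^{m-1}}\lesssim1$. Let $\Phi_\tau$ be the flow of $B_0$, and define
\[
\theta_0(x)=\int_0^\infty h(\tau,x)\,d\tau,\qquad h(\tau,x)=g(\Phi_{-\tau}(x)).
\]
Along a trajectory, $x_1$ increases with speed at least $\frac12$. Hence $h(\tau,x)=0$ for $\tau\ge2(x_1+K)$, and the integral is well defined. Differentiating
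\[
\theta_0(\Phi_t(x))=\int_{-t}^\infty h(\tau,x)\,d\tau
\]
at $t=0$ gives $B_0\cdot\na\theta_0=g$.

If $x_1\le-K$, then $\theta_0(x)=0$. If $x_1\ge K$, then $\theta_0(x)$ is the integral of $g$ over the whole trajectory through $x$. This trajectory meets $\{0\}\times\R$, so the integral vanishes by admissibility. Choose $\chi\in C_c^\infty(-K-1,K+1)$ equal to $1$ on $[-K,K]$. Then
\[
\theta_0(x)=\chi(x_1)\int_0^{4K+2}h(\tau,x)\,d\tau .
\]
Since $\p_\tau h+B_0\cdot\na h=0$ and $h(0)=g$, the estimate \eqref{transport} gives $\|\theta_0\|_{H^m}\le C\|g\|_{H^m}$, with $C$ depending only on $s_1,s_2,K$. \qed

\begin{thebibliography}{99}

\bibitem{AZ} H. Abidi and P. Zhang, On the global solution of a 3-D MHD system with initial data near equilibrium, {\it Comm. Pure Appl. Math.} {\bf 70} (2017), 1509--1561.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

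\bibitem{CHZ} Y. Cai, B. Han and N. Zhao, On the energy method for the global solutions to the three dimensional incompressible non-resistive MHD near equilibrium, arXiv:2310.09732.

\bibitem{CL} J.-Y. Chemin and N. Lerner, Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes, {\it J. Differential Equations} {\bf 121} (1995), 314--328.

\bibitem{Da} R. Danchin, Global existence in critical spaces for compressible Navier--Stokes equations, {\it Invent. Math.} {\bf 141} (2000), 579--614.

\bibitem{DM} R. Danchin and P. B. Mucha, A Lagrangian approach for the incompressible Navier--Stokes equations with variable density, {\it Comm. Pure Appl. Math.} {\bf 65} (2012), 1458--1480.

\bibitem{DPZ} S. Ding, R. Pan and Y. Zhu, Global well-posedness of 2D incompressible MHD equations without magnetic diffusion, arXiv:2505.15532.

\bibitem{DLSS} R. Duan, S. Liu, S. Sakamoto and R. M. Strain, Global mild solutions of the Landau and non-cutoff Boltzmann equations, {\it Comm. Pure Appl. Math.} {\bf 74} (2021), 932--1020.

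\bibitem{FMRR} C. L. Fefferman, D. S. McCormick, J. C. Robinson and J. L. Rodrigo, Higher order commutator estimates and local existence for the non-resistive MHD equations and related models, {\it J. Funct. Anal.} {\bf 267} (2014), 1035--1056.

\bibitem{HL} X. Hu and F. Lin, Global existence for two dimensional incompressible magnetohydrodynamic flows with zero magnetic diffusivity, arXiv:1405.0082.

\bibitem{KP} T. Kato and G. Ponce, Commutator estimates and the Euler and Navier--Stokes equations, {\it Comm. Pure Appl. Math.} {\bf 41} (1988), 891--907.

\bibitem{LL} Z. Lei and F. Lin, Global mild solutions of Navier--Stokes equations, {\it Comm. Pure Appl. Math.} {\bf 64} (2011), 1297--1304.

\bibitem{LXZ} F. Lin, L. Xu and P. Zhang, Global small solutions of 2-D incompressible MHD system, {\it J. Differential Equations} {\bf 259} (2015), 5440--5485; arXiv:1302.5877. Numbering refers to the arXiv version.

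\bibitem{RWXZ} X. Ren, J. Wu, Z. Xiang and Z. Zhang, Global existence and decay of smooth solution for the 2-D MHD equations without magnetic diffusion, {\it J. Funct. Anal.} {\bf 267} (2014), 503--541.

\bibitem{ST} M. Sermange and R. Temam, Some mathematical questions related to the MHD equations, {\it Comm. Pure Appl. Math.} {\bf 36} (1983), 635--664.

\bibitem{XZ} L. Xu and P. Zhang, Global small solutions to three-dimensional incompressible magnetohydrodynamical system, {\it SIAM J. Math. Anal.} {\bf 47} (2015), 26--65.

\bibitem{Z} T. Zhang, An elementary proof of the global existence and uniqueness theorem to 2-D incompressible non-resistive MHD system, arXiv:1404.5681.

\end{thebibliography}

\end{document}
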